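\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\dl}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CS}{\mathcal S}
\newcommand{\CK}{\mathcal K}
\newcommand{\CV}{\mathcal V}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Casimir operator]{Sharp restriction bounds for the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the Casimir operator on the tangent sphere bundle of a compact hyperbolic surface, and let $O$ be the hypersurface lying over an arbitrary smooth curve. We show that every solution of $Cf=\Lm f$ satisfies $\|f\|_{L^2(O)}\ll(1+|\Lm|)^{1/8}\|f\|_{L^2}$. Both the norm on the right and the exponent are optimal, for every curve. This removes the loss of derivatives from a theorem of A.~Reznikov on geodesic circles, extends that theorem to all curves, and shows that his conjecture on the dependence on $\Lm$ fails for the discrete series.
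\end{abstract}

\maketitle

\section{Introduction}

\subsection{Restriction problem}
Let $\mathcal P$ be a second order operator with smooth coefficients and real principal symbol of signature $(d-1,1)$, and let $\Sigma$ be a smooth time-like hypersurface. The local trace theorem (see D.~Tataru \cite{Ta}) states that
\begin{equation}\label{local}
\|f|_\Sigma\|_{W^{3/4}_{loc}}\ll\|f\|_{W^1_{loc}}+\|\mathcal Pf\|_{L^2_{loc}},
\end{equation}
where $W^s$ is the $L^2$-Sobolev space of order $s$. Thus a solution loses at most $1/4$ of a derivative under restriction. For curved $\Sigma$ the loss is $1/6$ (see \cite{GS}, \cite{Ta}), and locally neither exponent can be improved.

A.~Reznikov \cite{R1} found a compact example in which the loss on each eigenspace is arbitrarily small. We show that in his example there is no loss at all, that this holds for a much larger class of hypersurfaces, and we find the optimal power of the eigenvalue in the resulting bound.

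\subsection{Casimir operator}
Let $G=\operatorname{PSL}_2(\br)$ and $K=\operatorname{PSO}(2)$, and let $\Gamma\subset G$ be a torsion-free co-compact lattice. Then $Y=\Gamma\backslash G/K$ is a compact hyperbolic surface, and $X=\Gamma\backslash G$ is its tangent sphere bundle, with projection $p:X\to Y$. We give $X$ and $K$ invariant measures of mass one. (The space used in \cite{R1} consists of two copies of $X$, which makes no difference.)

The Casimir operator $C$ on $X$ is hyperbolic. We normalize it to agree with the nonnegative Laplacian on functions on $Y$, and denote by $U_\Lm\subset C^\infty(X)$ the eigenspace of an eigenvalue $\Lm$. These spaces are infinite-dimensional. The positive eigenvalues are those of the Laplacian on $Y$. The others are the numbers $k(1-k)$, $k=1,2,\dots$, and come from the discrete series.

\subsection{The restriction}
Fix a smooth curve $l:[0,t_0]\to Y$ parametrized by arc length, with geodesic curvature $\kappa(t)$. It need not be closed or simple. Let $O=p^{-1}(l)$, and set
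\[
H(f)=\int_O|f|^2do=\int_0^{t_0}\!\!\int_K|f(\tilde l(t)k)|^2\,dk\,dt,
\]
where $\tilde l$ is any lift of $l$ to $X$. For $\eps\in\br$, let $A_{\Lm,\eps}\le\infty$ be the best constant in
\[
H(f)\le A_{\Lm,\eps}\|f\|^2_{W^\eps(X)},\qquad f\in U_\Lm .
\]
The main theorem of \cite{R1} says that $A_{\Lm,\eps}<\infty$ if $\eps>0$ and $l$ is a geodesic circle. Closed geodesics are left aside there. It is also conjectured there that $A_{\Lm,\eps}\ll|\Lm|^{\eps'}$ for all $\eps,\eps'>0$.

We prove the following.

\begin{theorem}\label{thmA}
For every smooth curve $l$ there is a constant $A=A(Y,l)$ such that
\begin{equation}\label{main}
H(f)\le A\,(1+|\Lm|)^{1/4}\,\|f\|^2_{L^2(X)}
\end{equation}
for all $\Lm$ and all $f\in U_\Lm$. If $|\kappa|>1$ everywhere (for example, if $l$ is a geodesic circle), then for $\Lm\ge0$ the exponent $1/4$ can be replaced by $1/6$.
\end{theorem}

The bound \eqref{main} is sharp in both aspects.

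\begin{theorem}\label{thmB}
For every smooth curve $l$ the following hold.
\begin{enumerate}
\item $A_{\Lm,\eps}=\infty$ for every eigenvalue $\Lm$ and every $\eps<0$.
\item For fixed $\eps\ge0$, we have $A_{\Lm,\eps}\asymp|\Lm|^{1/4-\eps}$ as $\Lm=k(1-k)\to-\infty$.
\end{enumerate}
In particular, the conjecture of \cite{R1}, as stated for the whole spectrum, is false for every $\eps<1/4$.
\end{theorem}

The method also gives a pointwise bound. We say that $\phi$ has weight $n\in\bz$ if rotating the fibers of $p$ by the angle $\theta$ multiplies $\phi$ by $e^{in\theta}$. Throughout the paper,
\[
\lm=(1+|\Lm|)^{1/2}.
\]

\begin{theorem}\label{thmC}
If $\phi\in U_\Lm$ has weight $n$, then
\[
\sup_X|\phi|\ll_Y\lm^{1/6}(\lm+|n|)^{1/3}\|\phi\|_{L^2(X)}.
\]
\end{theorem}

\begin{remarks}
1. In weight zero, Theorem \ref{thmA} reduces to the bounds of \cite{R3} and \cite{BGT} for eigenfunctions of the Laplacian. In weight $n$, the local theory (\cite{Ta}, \cite{Tc}, \cite{HT}) gives $H(\phi)\ll(\lm+|n|)^{1/2}\|\phi\|^2$, with exponent $1/3$ in the curved case. Theorem \ref{thmA} says that $n$ can be erased from these bounds.

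2. The proof in \cite{R1} uses the fact that a circle is an orbit of a subgroup of $G$, and it keeps $\Lm$ fixed. In that special case it seems that a more careful summation would already remove the $\eps$. General curves, which may touch horocycles to any order, and uniformity in $\Lm$ require a different argument.

3. For a fixed Maass form, Theorem \ref{thmC} with an extra factor $|n|^\eps$ is due to Reznikov \cite{R2}. For $|\Lm|\ll n^{2-a}$ with $0<a\le2$, A.~Chabert and T.~Lefeuvre \cite{CL} recently obtained the bound $|n|^{1/2-\theta\min(a,1/15)/155800}$, where $\theta<1/2$ depends on the spectral gap of $Y$. Theorem \ref{thmC} gives $|n|^{1/2-a/12}$. They allow powers of any line bundle of nonzero constant curvature, whereas we treat only the canonical bundle.

4. We do not decide the conjecture of \cite{R1} for $\Lm\to+\infty$. That case contains the Lindel\"of-type conjecture for restrictions of eigenfunctions of the Laplacian. We also prove nothing about hypersurfaces which are not unions of fibers of $p$.
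\end{remarks}

\subsection{Idea of the proof of Theorem \ref{thmA}}
It suffices to treat a function $\phi$ of weight $n$. Put $N^2=\Lm+n^2$. We realize the representation generated by $\phi$ in its Kirillov model. Evaluation at a point of $X$ becomes a distribution on the line, and $\phi|_l$ is obtained from this distribution by an oscillating integral operator with large parameter $N$.

Let $\mu$ be the density of the distribution in the phase plane, averaged over squares of side $\s\asymp(\lm/N)^{1/3}$. The global input (Proposition \ref{key}) is that $\mu$ is bounded, up to an error of size $\s^{1/2}$ in $L^2$. In particular, the $\s$-neighborhood of \emph{any} curve of bounded length has mass $O(\s)$. We apply this to the curve formed by the trajectories tangent to $l$. They contribute $O((N\s^3)^{1/2})=O(\lm^{1/2})$ to $H(\phi)$, and all other trajectories contribute $O(1)$.

Several ideas here are borrowed. Bounding sums of Fourier coefficients over windows of length $N^{2/3}$ by means of triple products is the method of \cite{R1} and \cite{R2}, which goes back to A.~Good \cite{Go}. The mean-value arguments are modeled on those of J.~Bernstein and Reznikov \cite{BR1}, \cite{BR2}. Products of automorphic functions were decomposed in the Kirillov model by Y.~Motohashi and by V.~Blomer and G.~Harcos (see \cite{BH}). For the microlocal view of representations see \cite{NV}, and for the decomposition by distance from tangency see \cite{Ta}, \cite{HT}. We obtain uniformity in $\Lm$ by using only a differential equation for the triple product kernels, in place of explicit formulas.

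\section{Representation theory}

Implied constants in this section and the next depend only on $Y$ and on fixed cutoff functions.

\subsection{Kirillov model}
We use the following elements of $G$ and of its Lie algebra:
\[
[b,y]=\begin{pmatrix}y^{1/2}&by^{-1/2}\\0&y^{-1/2}\end{pmatrix},\quad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
D=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\quad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Thus $[b,y][b',y']=[b+yb',yy']$ and $[b,y]\cdot i=b+iy$. The element $Z=(E-F)/2$ generates $K$, and weight $n$ means $Z\phi=in\phi$. We have
\[
C=-(D^2-D+EF),\qquad \Delta_X:=C-2Z^2=-D^2-\tfrac12(E^2+F^2).
\]
Sobolev norms are defined by powers of the elliptic operator $1+\Delta_X$.

We recall some standard facts (see \cite{GGP}, \cite{CPS}, \cite{BH}). Let $(\pi,V)$ be the space of smooth vectors of a nontrivial irreducible unitary representation of $G$ on which $C=\Lm$. It has an orthonormal basis of weight vectors $e_m$. For $\Lm>0$ all $m\in\bz$ occur. For $\Lm=k(1-k)$ the weights are either $m\ge k$ or $m\le-k$. In all cases $\Lm+m^2>0$.

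The Kirillov model realizes $V$ unitarily in $L^2(\br^\times,d\xi/|\xi|)$ if $\Lm>0$. For the discrete series it uses only the half-line which has the sign of the weights. The model contains all smooth compactly supported functions on $\br^\times$, respectively on that half-line, and
\begin{equation}\label{kir}
\pi([b,y])v(\xi)=e^{ib\xi}v(y\xi),\qquad E=i\xi,\quad D=\xi\partial_\xi,\quad F=i(\xi\partial_\xi^2+\Lm/\xi).
\end{equation}
In the basis $e_m$, multiplication by $\xi$ is a Jacobi matrix. Its diagonal entries are $m$, and its $(m,m+1)$ entry has modulus $\frac12(\Lm+m(m+1))^{1/2}$.

\subsection{Automorphic representations}
We have an orthogonal decomposition $L^2(X)=\bc\oplus\bigoplus_jL_j$ into irreducible representations. Let $\Lm_j$ be the eigenvalue of $C$ on $L_j$. Only finitely many $\Lm_j$ lie in any bounded interval.

Different weights are orthogonal both for $H$ and in $L^2(X)$, and complex conjugation changes the sign of the weight. So in Theorems \ref{thmA} and \ref{thmC} it suffices to consider a nonconstant $\phi\in U_\Lm$ of norm one and weight $n\ge0$. An irreducible representation is determined by $\Lm$ and one of its weights, and its weight spaces are one-dimensional. Hence $\phi$ generates an irreducible representation. We obtain an isometric $G$-map $V\to C^\infty(X)$, $v\mapsto\phi_v$, with $\phi=\phi_{e_n}$. Since $n\ge0$, we have $C_c^\infty(\br_+)\subset V$.

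Fix $\chi_0\in C_c^\infty(\br_+)$ equal to $1$ on $[1/2,2]$. For $R\ge1$ put $\|v\|_R^2=\|v\|^2+R^{-2}\langle\Delta_Xv,v\rangle$.

\begin{lemma}\label{sob}
For all $x\in X$, $v\in V$ and $R\ge1$,
\begin{gather}
|\phi_v(x)|^2\ll R\,\|v\|_R^2,\label{sob1}\\
\int_{-\lm}^{\lm}|\phi_{\chi_0}(x[b,1])|^2db\ll\lm.\label{sob2}
\end{gather}
\end{lemma}

\begin{proof}
The squared norm of the functional $v\mapsto\phi_v(x)$ with respect to $\|\cdot\|_R$ is the left side of \eqref{trace} below. For $g$ in a fixed compact set, $\operatorname{Ad}(g)^{\pm1}$ is bounded, so $\|\pi(g)v\|_R\asymp\|v\|_R$. Since $X$ is compact, the norms of the functional at any two points are comparable. Comparing with the mean over $X$, we get
\begin{equation}\label{trace}
\sum_m\frac{|\phi_{e_m}(x)|^2}{1+(\Lm+2m^2)/R^2}\asymp\sum_m\frac1{1+(\Lm+2m^2)/R^2}.
\end{equation}
The right side is $O(R)$ because $\Lm+m^2>0$. This proves \eqref{sob1}.

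For $c\in L^2[-\lm,\lm]$ put $w(\xi)=\chi_0(\xi)\int c(b)e^{ib\xi}db$ and $w_1(\xi)=w(\xi/\lm)$. Then $w_1$ is supported in $\xi\asymp\lm$, and by Plancherel $w_1$, $w_1'$, $w_1''$ have norm $O(\|c\|_2)$ in $L^2(d\xi/\xi)$. By \eqref{kir}, $\|w_1\|_\lm\ll\|c\|_2$. As $\phi_w$ is a translate of $\phi_{w_1}$, \eqref{sob1} gives $|\phi_w(x)|^2\ll\lm\|c\|_2^2$. This is \eqref{sob2} by duality.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(1)}
Integrate \eqref{trace} over $O$ and let $R\to\infty$. The right side tends to infinity, so $H(\phi_{e_m})$ cannot tend to zero as $|m|\to\infty$. But $\|\phi_{e_m}\|_{W^\eps}\to0$ for $\eps<0$. \qed

\section{Triple product}

\subsection{Spectral decomposition}
The map $v\otimes\bar w\mapsto\phi_v\overline{\phi_w}$ extends, by the kernel theorem, to a continuous map
\[
P:C_c^\infty(\br_+^2)\to C^\infty(X).
\]
It commutes with the elements $[b,y]$ and with the Lie algebra. We write functions on $\br_+^2$ as $B(\xi,\eta)$, where $\xi=(\xi_1+\xi_2)/2$ and $\eta=\xi_1-\xi_2$. By \eqref{kir} and its complex conjugate, $E=i\eta$, $D=\xi\partial_\xi+\eta\partial_\eta$, and
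\begin{equation}\label{FC}
\begin{split}
F&=i\Bigl(2\xi\partial_\xi\partial_\eta+\tfrac14\eta\partial_\xi^2+\eta\partial_\eta^2-\frac{\Lm\eta}{\xi^2-\eta^2/4}\Bigr),\\
-C&=(\xi^2-\eta^2/4)\partial_\xi^2+\frac{\Lm\eta^2}{\xi^2-\eta^2/4}.
\end{split}
\end{equation}

The mean of $PB$ is $\int B(\xi,0)\,d\xi/\xi$. Let $T_jB(\eta)$ be the Kirillov function of the projection of $PB$ to $L_j$, extended by zero if the model uses only a half-line.

Since $T_j$ commutes with $E$, the distribution $B\mapsto T_jB(\pm1)$ is annihilated by $\eta\mp1$. So it factors through restriction to the line $\eta=\pm1$. Since $T_j$ also commutes with dilations, there are distributions $h_j^\pm$ on $r>0$ such that
\begin{equation}\label{Tj}
T_jB(\eta)=\int_0^\infty B\bigl(\tfrac12|\eta|\cosh r,\eta\bigr)\,h_j^\pm(r)\,(\sinh r)^{-1/2}dr,\qquad\pm\eta>0.
\end{equation}
In the variable $r$ we have $-C=\partial_r^2-\coth r\,\partial_r+4\Lm/\sinh^2r$. Hence the relation $T_jC=\Lm_jT_j$ says that $h=h_j^\pm$ satisfies
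\begin{equation}\label{ode}
h''+\bigl(\Lm_j-\tfrac14+\CV(r)\bigr)h=0,\qquad\CV(r)=\frac{4\Lm-3/4}{\sinh^2r}.
\end{equation}
In particular $h$ is smooth. Define $r_0$ by $\sinh r_0=100\lm$. Then $|\CV(r)|\le10^{-3}e^{-2(r-r_0)}$ for $r\ge r_0$, and all derivatives of $\CV$ are bounded there. Put
\[
c_j^2=\sum_\pm\int_{r_0}^\infty|h_j^\pm(r)|^2e^{r_0-r}dr .
\]

We will use an elementary estimate. If $L\ge1$ and $|h''|\le2L^2|h|$ on $[\rho,\rho+2]$, then
\begin{equation}\label{elem}
\int_\rho^{\rho+1+1/L}\bigl(|h|^2+L^{-2}|h'|^2\bigr)dr\ll\int_\rho^{\rho+1}|h|^2dr .
\end{equation}
Indeed, after rescaling by $L$, the suprema of $h$ and $h'$ on a unit interval are controlled by the $L^2$-norms of $h$ and $h''$ on it. Gronwall's inequality carries this bound to the next unit interval.

\begin{lemma}\label{mean}
For every $L\ge1$ we have $\sum_{|\Lm_j|\le L^2}c_j^2\ll\lm L$.
\end{lemma}

\begin{proof}
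Let $\epsilon$ be a small absolute constant. Choose a smooth $w\ge0$ supported in $[1,1+\epsilon/L]$, with $\int w\,d\xi=1$ and $\|w\|^2\ll L/\epsilon$. Let $B=\chi_0(\xi_1)w(\xi_2)$, and consider
\[
\mathcal G(x)=\frac1{2\lm}\int_{-\lm}^\lm(\phi_{\chi_0}\overline{\phi_w})(x[b,1])\,db .
\]
The Cauchy--Schwarz inequality in $b$ and \eqref{sob2} give $\|\mathcal G\|_{L^2(X)}^2\ll\|w\|^2$. The Kirillov functions of $\mathcal G$ are $T_jB(\eta)\sin(\lm\eta)/(\lm\eta)$. Therefore
\begin{equation}\label{bessel}
\sum_j\int_{|\eta|\le1/\lm}|T_jB(\eta)|^2\frac{d\eta}{|\eta|}\ll L/\epsilon .
\end{equation}

Fix a sign and an index $j$ with $|\Lm_j|\le L^2$, and write $h=h_j^\pm$. For $\rho\ge r_0$, define $\eta$ of this sign by $\cosh\rho=(2+\eta)/|\eta|$. Then $|\eta|\le1/(49\lm)$, $|\eta|\asymp e^{-\rho}$ and $|d\eta/\eta|\asymp d\rho$. Taking $\xi_2$ as the variable in \eqref{Tj}, we get
\[
T_jB(\eta)=\frac2{|\eta|}\int w(\xi_2)\,h(r)(\sinh r)^{-3/2}d\xi_2,
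\]
where $\rho\le r\le\rho+O(\epsilon/L)$ on the support of $w$. Hence
\[
e^{-\rho/2}|h(\rho)|\ll|T_jB(\eta)|+e^{-\rho/2}\int_\rho^{\rho+O(\epsilon/L)}(|h|+|h'|)\,dr .
\]
Square this and integrate over a unit interval of values of $\rho$. By \eqref{elem}, the last term contributes $O(\epsilon^2)$ times the left side, so it can be absorbed. Summing over the unit intervals, we obtain
\[
e^{-r_0}c_j^2\ll\int_{|\eta|\le1/\lm}|T_jB(\eta)|^2\frac{d\eta}{|\eta|}.
\]
Since $e^{r_0}\asymp\lm$, the lemma follows from \eqref{bessel}.
\end{proof}

We call $j$ \emph{low} if $0<\Lm_j<1$. There are finitely many such $j$.

\begin{lemma}\label{point}
Let $r\ge r_0+1$. If $j$ is not low, then $|h_j^\pm(r)|\ll c_j$. If $j$ is low, then for some $\theta=\theta(Y)>0$ and all $i\ge0$,
\[
\bigl|\partial_r^i\bigl(h_j^\pm(r)(\sinh r)^{-1/2}\bigr)\bigr|\ll_ie^{-\theta(r-r_0)}.
\]
\end{lemma}

\begin{proof}
Let $h$ be the real or imaginary part of $h_j^\pm$.

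If $\Lm_j\ge1$, put $\mathcal E=h^2+(h')^2/(\Lm_j-\frac14)$. By \eqref{ode}, $|\mathcal E'|\le2|\CV|\mathcal E$, so all values of $\mathcal E$ on $[r_0,\infty)$ are comparable. By \eqref{elem}, they are $O(c_j^2)$.

If $\Lm_j\le0$, we claim that $|h|$ is nonincreasing on $[r_0,\infty)$, which suffices. Otherwise $hh'>0$ at some point. This persists to the right of that point, since $(hh')'\ge0$. There $z=h'/h$ is positive and satisfies $z'\ge\frac14-z^2-|\CV|$. So $d=\max(\frac12-z,0)$ satisfies $d'\le-d/2+|\CV|$ almost everywhere, and hence is integrable. Then $|h|e^{-r/2}$ is bounded below, which contradicts $c_j<\infty$.

If $j$ is low, the fundamental matrix of \eqref{ode} with $\CV$ omitted is $O(e^{(1/2-\theta)r})$ for some $\theta>0$. The data of $h$ at $r_0$ are $O(c_j)$, and $c_j\ll\lm^{1/2}\asymp e^{r_0/2}$ by Lemma \ref{mean}. Variation of constants and Gronwall's inequality give $|h|+|h'|\ll e^{r/2}e^{-\theta(r-r_0)}$. The equation gives the same bound for higher derivatives.
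\end{proof}

\subsection{Bounds for Fourier coefficients in short windows}
Let $N\ge\max(1,\lm/2)$, and put
\begin{equation}\label{sigma}
\s=10^{-3}(\lm/N)^{1/3},\qquad\text{so that}\quad N\s^3\asymp\lm,\quad N\s^2\gg N^{1/3}.
\end{equation}
Fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. For $x_0\in X$, $b\in\br$ and $\om>0$, define
\begin{gather*}
u_\om(\xi)=\chi\Bigl(\frac1\s\log\frac{\xi}{N\om}\Bigr)\in C_c^\infty(\br_+),\qquad a(b,\om)=\phi_{u_\om}(x_0[b,1]),\\
\mu(b,\om)=\s^{-2}\int_{b-\s}^{b+\s}|a(b',\om)|^2db'.
\end{gather*}

\begin{proposition}\label{key}
Let $\mathcal R=[-b_0,b_0]\times[1/4,3]$. For every measurable $\Theta\ge0$ on $\mathcal R$,
\[
\iint_{\mathcal R}\Theta\,\mu\,db\,d\om\ll_{b_0}\|\Theta\|_{L^1}+\s^{1/2}\|\Theta\|_{L^2},
\]
uniformly in $V$, $N$ and $x_0$.
\end{proposition}

\begin{proof}
Call $B$ \emph{admissible} if it is supported in $|\xi-N|\le2N\s$, $|\eta|\le10^{-6}/\s$, and
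\[
|\partial_\xi^i\partial_\eta^{i'}B|\ll_{i,i'}(N\s)^{-i}\s^{i'}.
\]
On this support $\cosh r=2\xi/|\eta|\ge900\lm$, so $r\ge r_0+1$.

If $B$ is admissible, then so are $FB$ and $\s^2CB$. Indeed, the four terms of $F$ in \eqref{FC} change the bounds by the factors $1$, $N^{-2}\s^{-3}$, $\s$ and $\lm^2N^{-2}\s^{-1}$. The two terms of $\s^2C$ change them by $1$ and $\lm^2N^{-2}$. All these factors are $O(1)$ by \eqref{sigma}.

Write $P=P_0+P_1$, where $P_0$ is the component in the constants and the low $L_j$. We claim that for admissible $B$,
\begin{equation}\label{var}
\sup_X|P_0B|\ll\s,\qquad\|P_1B\|^2_{L^2(X)}\ll\s^3 .
\end{equation}

In \eqref{Tj} the variable $r$ runs over an interval of length $O(\s)$, on which $\sinh r\asymp N/|\eta|$. If $j$ is not low, Lemma \ref{point} gives $|T_jB(\eta)|\ll c_j\s(|\eta|/N)^{1/2}$. Hence $\|T_jB\|^2\ll c_j^2\s/N$. We apply this also to $\s^2CB$, and use Lemma \ref{mean} on dyadic ranges:
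\[
\|P_1B\|^2\ll\frac\s N\sum_j\frac{c_j^2}{1+(\s^2\Lm_j)^2}\ll\frac\s N\cdot\frac\lm\s\asymp\s^3 .
\]

The mean of $PB$ is $O(\s)$. For low $j$, write \eqref{Tj} as an integral in $\xi$, using $dr=\coth r\,d\xi/\xi$. At fixed $\xi$, the operator $\eta\partial_\eta$ preserves admissibility, and acts on functions of $r$ as $-\coth r\,\partial_r$. Also $e^{r_0-r}\asymp\lm|\eta|/N\ll\s|\eta|$. So Lemma \ref{point} gives
\[
|(\eta\partial_\eta)^iT_jB(\eta)|\ll_i\s(\s|\eta|)^\theta .
\]
Split $T_jB$ smoothly into dyadic pieces $|\eta|\asymp\eta_0$, where $\eta_0\ll1/\s$. A dilation moves each piece to $|\eta|\asymp1$ without changing the supremum of the corresponding function on $X$. By \eqref{sob1} for $L_j$ with $R=1$, this supremum is $O(\s(\s\eta_0)^\theta)$. The sum over $\eta_0$ is $O(\s)$. This proves \eqref{var}.

Next we restrict $P_1B$ to the surface $x_0[b,1/\om]$, $(b,\om)\in\mathcal R$. The map $(b,\om,s)\mapsto[b,1/\om]\exp(sF)$ is a diffeomorphism onto an open subset of $G$. A fixed compact subset of $G$ maps to $X$, by $g\mapsto x_0g$, with multiplicity bounded independently of $x_0$. So the Sobolev inequality in $s\in[0,1]$, and \eqref{var} for $B$ and $FB$, give
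\begin{equation}\label{leaf}
\iint_{\mathcal R}|P_1B(x_0[b,1/\om])|^2db\,d\om\ll\|P_1B\|^2+\|P_1FB\|^2\ll\s^3 .
\end{equation}

Finally, fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-3,3]$, such that $\hat\psi(\eta)=\int\psi(b)e^{ib\eta}db$ is supported in $|\eta|\le10^{-6}$. The function $B=u_1(\xi_1)u_1(\xi_2)\hat\psi(\s\eta)$ is admissible, because $(N\s)^{-1}\ll\s$. On $\mathcal R$ we have
\[
PB(x_0[b,1/\om])=\s^{-1}\int\psi(b'/\s)\,|a(b+b'/\om,\om)|^2db'\gg\s\mu(b,\om).
\]
Thus $\mu\ll1+\s^{-1}|P_1B(x_0[b,1/\om])|$ by \eqref{var}. The proposition follows from \eqref{leaf} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Oscillating integrals}

We return to $\phi=\phi_{e_n}$, and put
\[
N=(\Lm+n^2)^{1/2},\qquad\beta=n/N .
\]
The case $\beta>2$ occurs only for the discrete series, and is treated in \ref{lowwt}. Here we assume that $0\le\beta\le2$. If $N$ is bounded, then so is $\phi$, by \eqref{sob1}. So we may assume that $N$ is large. Then $\lm\le2N$, and we define $\s$ by \eqref{sigma}. Implied constants may now depend on $l$.

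\subsection{Test vector}
By \eqref{kir}, the equation $Ze_n=ine_n$ says that $e(\om)=e_n(N\om)$ satisfies
\[
e''+N^2q\,e=0,\qquad q(\om)=\frac{1-(\om-\beta)^2}{\om^2}.
\]
On $\beta+[1/5,4/5]$ we have $q\asymp1$, with bounded derivatives. Let $S$ be a primitive of $q^{1/2}$ there, and let $\Omega=\beta+[1/4,3/4]$. The Liouville--Green approximation \cite[Chapter 6]{Ol} gives constants $\alpha_\pm$ such that, on $\Omega$,
\[
e=q^{-1/4}(\alpha_+e^{iNS}+\alpha_-e^{-iNS})+O\bigl((|\alpha_+|+|\alpha_-|)/N\bigr).
\]
Replacing $S$ by $-S$ if necessary, we assume that $|\alpha_+|\ge|\alpha_-|$.

We claim that $|\alpha_+|\gg1$. At a bounded distance from the index $n$, the Jacobi matrix of $(\xi-n)/N$ has diagonal entries $O(1/N)$, and off-diagonal entries of modulus $\frac12+O(1/N)$. So the moments of $(\xi-n)/N$ for the measure $|e_n|^2d\xi/|\xi|$ tend to those of the arcsine law on $[-1,1]$, uniformly as $N\to\infty$. That law is determined by its moments, and gives positive mass to $(1/4,3/4)$. Hence $\int_\Omega|e|^2d\om\gg1$, and the claim follows.

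Fix a nonzero $\chi_1\ge0$ in $C_c^\infty(0.45,0.55)$, and define $v\in V$ by
\[
v(N\om)=\chi_1(\om-\beta)e^{iNS(\om)}.
\]
Then $|\langle v,e_n\rangle|\gg1$, since the term with $\alpha_-$ contributes $O(|\alpha_-|/N)$. The component of $\phi_v$ of weight $n$ is $\langle v,e_n\rangle\phi$. Therefore
\begin{equation}\label{tov}
H(\phi)\ll H(\phi_v),\qquad\sup|\phi|\ll\sup|\phi_v|.
\end{equation}

Cutting $l$ into pieces, we may assume that $t_0$ is small. Lift $l$ to a curve $g_0z(t)$ in the upper half-plane, with $g_0\in G$ and $z(0)=i$. For $k\in K$ write $k^{-1}z(t)=x_k(t)+iy_k(t)$. The element $k[x_k(t),y_k(t)]$ sends $i$ to $z(t)$ and $\infty$ to $k\infty$. As $k$ varies it parametrizes the fiber over $z(t)$. The Jacobian is a Poisson kernel, which is $\asymp1$. Hence
\begin{equation}\label{red}
H(\phi)\ll\sup\int_0^{t_0}|\ev(v_t)|^2dt,\qquad\ev(w)=\phi_w(x_0),\quad v_t=\pi([x(t),y(t)])v.
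\end{equation}
The supremum is over $x_0\in X$ and over unit speed curves $x(t)+iy(t)$ which start at $i$ and have curvature $\kappa$. We fix such a point and such a curve. All estimates below are uniform in this choice.

\subsection{The phase}
We have
\[
v_t(N\om)=\chi_1(y(t)\om-\beta)e^{iN\Phi(t,\om)},\qquad\Phi(t,\om)=x(t)\om+S(y(t)\om).
\]
As $t_0$ is small, this function is supported in $\om\in\beta+[0.4,0.6]$, and $s=y\om-\beta$ lies in $[1/5,4/5]$ for all $\om\in\Omega$. Write $x'=y\cos\vartheta$ and $y'=y\sin\vartheta$, so that $\kappa=\vartheta'+\cos\vartheta$. Let $\epsilon$ be the sign of $S'$. Then $\Phi_t=y\om\cos\vartheta+\epsilon\sqrt{1-s^2}\sin\vartheta$, and
\[
\Phi_{t\om}=\frac{y\cos(\epsilon\vartheta+\arcsin s)}{(1-s^2)^{1/2}},\qquad\Phi_{t\om\om}=-\frac{\epsilon y^2\sin\vartheta}{(1-s^2)^{3/2}}.
\]
All $\om$-derivatives of $\Phi$ and $\Phi_t$ are bounded.

We now define a function $\om_*(t)$, bounded in $C^2$, such that
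\begin{equation}\label{fold}
|\Phi_{t\om}(t,\om)|\asymp|\om-\om_*(t)|\qquad\text{on }[0,t_0]\times\Omega .
\end{equation}
Choose a continuous $\varphi\equiv\pi/2-\epsilon\vartheta\pmod\pi$ with $\varphi(0)\in[0,\pi)$. We may assume that $|\varphi(t)-\varphi(0)|\le0.1$. Note that $|\Phi_{t\om}|\asymp|\sin(\varphi-\arcsin s)|$, and that $0.2<\arcsin s<0.93$.

If $\varphi(0)>1.1$, then $|\Phi_{t\om}|\asymp1$, and we take $\om_*=\beta+1$. If $\varphi(0)\le1.1$, which we call the \emph{tangent case}, we take $\om_*=(\beta+\sin\varphi)/y$. In both cases \eqref{fold} holds. In the tangent case $\sin\varphi=\pm\cos\vartheta$ and $|\sin\vartheta|\gg1$, so that
\begin{equation}\label{tang}
|\Phi_{t\om\om}|\gg1,\qquad|\om_*'|=y^{-1}|\sin\vartheta|\,|\beta\pm\kappa|\asymp|\beta\pm\kappa|.
\end{equation}

Fix $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $0<\dl\ll1$ put
\[
v_t^{\le\dl}=\zeta\Bigl(\frac{\om-\om_*(t)}\dl\Bigr)v_t,\qquad v_t^\dl=v_t^{\le\dl}-v_t^{\le\dl/2}.
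\]
Then
\begin{equation}\label{dec}
v_t=v_t^{\le\s}+\sum_\dl v_t^\dl,\qquad\dl=2\s,4\s,\dots,\quad\dl\ll1 .
\end{equation}
For a family $w_t$ and a measurable set $J\subset[0,t_0]$, let $\CK(w,J)$ be the best constant in
\[
N\Bigl\|\int_Jc(t)w_t\,dt\Bigr\|^2\le\CK(w,J)\int_J|c|^2dt.
\]

\begin{lemma}\label{schur}
{\rm(1)} In the tangent case, $\CK(v^{\le\dl},J)\ll(N|J|)^{1/2}$ for every measurable $J$.

{\rm(2)} If $I$ is an interval on which $\om_*$ varies by at most $\dl/4$, then $\CK(v^\dl,I)\ll1/\dl$.
\end{lemma}

\begin{proof}
By Schur's test, $\CK(w,J)\le N\sup_{t\in J}\int_J|\langle w_t,w_{t'}\rangle|\,dt'$. The inner product is an integral in $\om$ with phase $N\Psi$, where $\Psi=\Phi(t,\cdot)-\Phi(t',\cdot)$.

In case (1), $|\Psi''|\gg|t-t'|$ by \eqref{tang}, and the amplitude has bounded variation. Van der Corput's lemma bounds the inner product by $O((N|t-t'|)^{-1/2})$. Its integral over $J$ is $O((|J|/N)^{1/2})$.

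In case (2), for $\om$ in the support of the amplitude we have $\dl/4\le|\om-\om_*|\le3\dl$ throughout $I$. So $|\Psi'|\asymp\dl|t-t'|$ by \eqref{fold}, and the higher derivatives of $\Psi$ are $O(|t-t'|)$. The amplitude has support of length $O(\dl)$ and $i$-th derivative $O(\dl^{-i})$. Two integrations by parts give the bound $O(\dl(1+N\dl^2|t-t'|)^{-2})$. Its integral is $O(1/(N\dl))$.
\end{proof}

The next lemma connects these estimates with the density $\mu$. Given $\dl$, and a large constant $C_1$, let $\CS(J)$ be the set of $(b,\om)\in\br\times\Omega$ such that, for some $t\in J$,
\[
|\om-\om_*(t)|<6\dl,\qquad|b-\Phi_\om(t,\om)|<C_1\s .
\]
All these sets lie in a fixed rectangle $\mathcal R$.

\begin{lemma}\label{loc}
Let $\dl\ge\s$, and let $w_t$ be one of the families $v_t^{\le\dl}$, $v_t^\dl$. If $w=\int_Jw_t\,d\nu(t)$ for a complex measure $\nu$ of total variation at most one, then
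\begin{equation}\label{loc1}
|\ev(w)|^2\ll N\|w\|^2\iint_{\CS(J)}\mu+N^{-10}.
\end{equation}
Consequently,
\begin{equation}\label{loc2}
\int_J|\ev(w_t)|^2dt\ll\CK(w,J)\iint_{\CS(J)}\mu+N^{-10}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde w(b,\om)=\frac1{2\pi}\int w(\xi)u_\om(\xi)e^{-ib\xi}d\xi$. Since $\int u_\om(\xi)^2d\om/\om=\s$, Fourier inversion and Plancherel's theorem give
\begin{equation}\label{frame}
\ev(w)=\frac1\s\iint\tilde w(b,\om)\,a(b,\om)\,db\frac{d\om}\om,\qquad\iint|\tilde w|^2db\frac{d\om}\om\asymp N\s\|w\|^2 .
\end{equation}

The function $\tilde w_t(b,\om)$ vanishes unless $\om\in\Omega$ and $|\om-\om_*(t)|<6\dl$. It equals $N$ times an integral over $|\om'-\om|\le3\s$, with phase $N(\Phi(t,\om')-b\om')$ and an amplitude whose $i$-th derivative is $O(\s^{-i})$. Suppose that $d=|b-\Phi_\om(t,\om)|\ge(C_1-1)\s$. Then the phase has derivative $\asymp Nd$, and integration by parts gives
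\[
\tilde w_t(b,\om)\ll_iN\s(N\s d)^{-i}\qquad\text{for all }i.
\]

Let $\CS'$ be defined like $\CS(J)$, with $C_1-1$ in place of $C_1$. We have $N\s^2\gg N^{1/3}$, and $|a|\ll N^{1/2}$ by \eqref{sob1} with $R=N$. So the complement of $\CS'$ contributes $O(N^{-5})$ to the first integral in \eqref{frame}. By the definition of $\mu$,
\[
\iint_{\CS'}|a|^2\le\s\iint_{\CS(J)}\mu.
\]
Now \eqref{loc1} follows from \eqref{frame} and the Cauchy--Schwarz inequality. Taking $d\nu=c\,dt$ with $\|c\|_2=1$ gives \eqref{loc2}.
\end{proof}

\subsection{Regular range}
We show that for each $\dl$ in \eqref{dec},
\begin{equation}\label{reg}
\int_0^{t_0}|\ev(v_t^\dl)|^2dt\ll\dl+(\s/\dl)^{1/2}.
\end{equation}
The square roots of the right sides have bounded sum. So the terms $v_t^\dl$ together contribute $O(1)$ to \eqref{red}.

Divide $[0,t_0]$ into consecutive intervals $I$ as follows. An interval which starts at $t_I$ ends at the first time when $|\om_*(t)-\om_*(t_I)|=\dl/8$, or at $t_0$ if there is no such time. There are $O(1/\dl)$ intervals. Let $M(\om)$ be the number of those with $|\om-\om_*(t_I)|\le7\dl$. We claim that
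\begin{equation}\label{mult}
\int_\Omega M(\om)^2d\om\ll1 .
\end{equation}

Let $\mathcal N(\om)$ be the number of solutions of $\om_*(t)=\om$. For each $I$ except the last, the image of its interior contains an open interval of length $\dl/8$ adjacent to $\om_*(t_I)$. Hence
\[
M(\om)\le1+\frac8\dl\int_{\om-8\dl}^{\om+8\dl}\mathcal N,
\]
and it suffices to bound $\|\mathcal N\|_{L^2}$. This is clear if $\om_*'$ has no zero. Otherwise, each component $J$ of $\{\om_*'\ne0\}$ has an endpoint where $\om_*'=0$, so $|\om_*(J)|\ll|J|^2$. By Sard's theorem, $\mathcal N=\sum_J1_{\om_*(J)}$ almost everywhere. Thus $\|\mathcal N\|_{L^2}\le\sum_J|\om_*(J)|^{1/2}\ll1$, which proves \eqref{mult}.

By Lemmas \ref{schur}(2) and \ref{loc}, the left side of \eqref{reg} is
\[
\ll\iint\Theta\mu+N^{-9},\qquad\Theta=\dl^{-1}\sum_I1_{\CS(I)}.
\]
The set $\CS(I)$ lies in $|\om-\om_*(t_I)|\le7\dl$. By \eqref{fold}, its section at a fixed $\om$ has length $O(\s+\dl|I|)$. At most $M(\om)$ of these sections are nonempty. Therefore
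\[
\|\Theta\|_{L^1}\ll\frac\s\dl+\dl,\qquad\|\Theta\|_{L^2}^2\ll\dl^{-2}\int_\Omega M\,(\s M+\dl)\,d\om\ll\frac\s{\dl^2}+\frac1\dl\ll\frac1\dl .
\]
Proposition \ref{key} now gives \eqref{reg}.

\subsection{Resonance range: proof of Theorem \ref{thmA}}
It remains to treat $v_t^{\le\s}$. It vanishes unless we are in the tangent case and $\om_*(t)\in\Omega$. On the set of such $t$, the map
\[
t\mapsto\bigl(\Phi_\om(t,\om_*(t)),\,\om_*(t)\bigr)
\]
is Lipschitz. Tile the plane by squares $Q$ of side $\s$, and let $J_Q$ be the preimage of $Q$. Only $O(1/\s)$ of the sets $J_Q$ are nonempty, and we keep only those. The set $\CS(J_Q)$, formed with $\dl=\s$, lies in a fixed dilate of $Q$. So these sets have area $O(\s^2)$ and bounded overlap.

Put $\CK_Q=\CK(v^{\le\s},J_Q)$. We apply \eqref{loc2} to each $J_Q$, and then Proposition \ref{key} with $\Theta=\sum_Q\CK_Q1_{\CS(J_Q)}$. This gives
\begin{equation}\label{res}
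\begin{split}
\int_0^{t_0}|\ev(v_t^{\le\s})|^2dt&\ll1+\s^2\sum_Q\CK_Q+\s^{3/2}\Bigl(\sum_Q\CK_Q^2\Bigr)^{1/2}\\
&\ll1+\s^{3/2}\Bigl(\sum_Q\CK_Q^2\Bigr)^{1/2}.
\end{split}
\end{equation}
By Lemma \ref{schur}(1), $\sum_Q\CK_Q^2\ll N\sum_Q|J_Q|\ll N$. So \eqref{res} is $O((N\s^3)^{1/2})=O(\lm^{1/2})$. Together with \eqref{red}, \eqref{dec} and \eqref{reg}, this proves \eqref{main} for $\beta\le2$.

Now let $\Lm\ge0$ and $|\kappa|>1$. Then $\beta\le1$, so $|\om_*'|\gg1$ by \eqref{tang}. Continue the decomposition \eqref{dec} down to a scale $\dl_0=2^{-i}\s\asymp N^{-1/3}$, where $i\ge0$. For $\dl_0\le\dl\le\s$, divide $[0,t_0]$ into intervals of length $\asymp\dl$ on which $\om_*$ varies by at most $\dl/4$. The supports of the vectors attached to different intervals have bounded overlap. So Lemma \ref{schur} gives
\[
\CK(v^\dl,[0,t_0])\ll1/\dl,\qquad\CK(v^{\le\dl_0},[0,t_0])\ll(N\dl_0)^{1/2}\asymp N^{1/3}.
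\]
Since $\CK^{1/2}$ is an operator norm, we may sum over the scales, and we get $\CK_Q\ll N^{1/3}$. Thus \eqref{res} is $O(N^{1/3}\s)=O(\lm^{1/3})$. This is the second assertion of Theorem \ref{thmA}. \qed

\subsection{Proof of Theorem \ref{thmC}}
Take for $l$ a geodesic arc. Apply \eqref{loc1} with $J=\{0\}$, and with $\dl\asymp1$ so large that $v_0^{\le\dl}=v$. The set $\CS(J)$ has area $O(\s)$. So Proposition \ref{key} gives
\[
|\phi_v(x_0)|^2\ll N\s\asymp\lm^{1/3}N^{2/3}
\]
for all $x_0$. Since $N\le\lm+n$, the theorem for $\beta\le2$ follows from \eqref{tov}. \qed

\appendix
\section{Discrete series}

\subsection{Weights near the lowest weight}\label{lowwt}
We complete the proofs of Theorems \ref{thmA} and \ref{thmC} by treating $\beta>2$. Here the local theory suffices. We have $-\Lm>3n^2/4$, so that $\tau=|\Lm|^{1/2}\asymp\lm$ and $n<2\tau$. Thus $\|e_n\|_\lm\ll1$, and \eqref{sob1} gives $|\phi|^2\ll\lm$. This is Theorem \ref{thmC} in this range.

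The function $\phi(x)e^{i\tau s}$ on $X\times\br$ is annihilated by $C-\partial_s^2$, an operator of signature $(3,1)$. We may assume that $l$ is an embedded arc. The hypersurface $O\times\br$ is time-like, since $Z$ is tangent to it. Apply \eqref{local} to this function. The right side is $O(\tau)$. Because of the oscillation in $s$, the left side is $\gg\tau^{3/4}H(\phi)^{1/2}$. Hence $H(\phi)\ll\tau^{1/2}$, which is \eqref{main}. \qed

\subsection{Proof of Theorem \ref{thmB}(2)}
Let $\Lm=k(1-k)$. All weights in $U_\Lm$ satisfy $|n|\ge k$, so $\Delta_X\ge k^2$ on $U_\Lm$. Thus Theorem \ref{thmA} gives $A_{\Lm,\eps}\ll k^{1/2-2\eps}$.

For the lower bound we use the classical Poincar\'e series for the Bergman kernel. Related concentrating eigenfunctions appear in \cite{CL}. Let $\pi$ have lowest weight $k\ge2$, and let $c(g)=\langle\pi(g)e_k,e_k\rangle$. Then $|c(g)|=\cosh(d/2)^{-2k}$, where $d$ is the distance from $i$ to $g\cdot i$. Choose $g_0\in G$ over the midpoint of $l$, and put
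\[
f(g)=\sum_{\gamma\in\Gamma}c(g_0^{-1}\gamma g).
\]
The series is dominated by the series of absolute values for $k=2$, which converges locally uniformly. So $f\in U_\Lm$, $f$ has weight $k$, and $\sup|f|\ll1$. By unfolding,
\[
\|f\|_{L^2(X)}^2\ll\|f\|_{L^1(X)}\ll\int_0^\infty\cosh(r/2)^{-2k}\sinh r\,dr=\frac2{k-1}.
\]
Hence $\|f\|^2_{W^\eps}\ll k^{2\eps-1}$.

Suppose that $g\cdot i$ is within distance $k^{-1/2}$ of $g_0\cdot i$. Then the term $\gamma=1$ has modulus at least $e^{-1/4}$. In the other terms $d$ is bounded below, since $\Gamma$ is torsion-free, so their sum tends to zero uniformly as $k\to\infty$. Thus $|f|\ge1/2$ over an arc of $l$ of length $k^{-1/2}$, and $H(f)\gg k^{-1/2}$. Therefore $A_{\Lm,\eps}\gg k^{1/2-2\eps}\asymp|\Lm|^{1/4-\eps}$. \qed

\end{document}
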